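\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Optimal entropy dissipation inequalities for the linear Boltzmann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

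\begin{abstract}
We determine the best constant in the linear inequality between relative entropy and entropy dissipation for the linear Boltzmann operator with hard-spheres interactions in dimension three. It equals the minimum of the collision frequency, $\sqrt{8\theta/\pi}$ for a background at temperature $\theta$; the previously known constant was $\sqrt\theta/4$. For every kernel $|v-v_*|^\gamma b$, hard or soft, with or without cut-off, we also prove that the dissipation controls the entropy with weight $\jap v^\gamma$. When the momentum transfer is finite this weight is optimal, and the unweighted inequality holds if and only if $\gamma\geq0$. This disproves a conjecture of Ca\~nizo, Einav and Lods. For symmetric cut-off kernels with $0\le\gamma\le2$ we find the best constant in the weighted inequality as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem and main results}

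The entropy method measures the approach to equilibrium of a kinetic equation by comparing the relative entropy with the rate at which it is dissipated. For the nonlinear Boltzmann equation, the linear comparison conjectured by Cercignani fails for hard spheres (see \cite{DMV}). For the linear Boltzmann equation it holds, as was shown by Bisi, Ca\~nizo and Lods \cite{BCL}. Here we ask what the best constant is, and for which collision kernels such a comparison is possible.

Let $d\geq2$, let
\[
M(v)=(2\pi\theta)^{-d/2}\exp\Big(-\frac{|v-u_0|^2}{2\theta}\Big),\qquad \dd\mu=M\dd v,
\]
and consider the equation
\begin{equation}\label{eq:LB}
\partial_tf=\mathcal Lf:=\int_{\R^d}\int_{\Sph^{d-1}}B(|q|,\xi)\big(f(v')M(v_*')-f(v)M(v_*)\big)\dd n\dd v_*,
\end{equation}
where
\[
q=v-v_*,\qquad \xi=\frac{|q\cdot n|}{|q|},\qquad v'=v-(q\cdot n)n,\qquad v_*'=v_*+(q\cdot n)n .
\]
Our collision kernels have the form
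\begin{equation}\label{eq:B}
B(|q|,\xi)=|q|^\gamma b(\xi),\qquad \gamma>-d,
\end{equation}
with $b\geq0$ measurable and not almost everywhere zero. We call $b$ \emph{normalized} if $\int b(\xi)\dd n=1$. The \emph{collision frequency} and the \emph{momentum transfer} are
\[
\nu(v)=\iint B\dd n\dd\mu(v_*),\qquad \gamma_b=\int_{\Sph^{d-1}}\xi^2b(\xi)\dd n .
\]
For normalized $b$ and $\gamma\geq0$ we set $\nu_0=\min\nu=\nu(u_0)$. The case of \emph{hard spheres} is
\begin{equation}\label{eq:HS}
d=3,\qquad B=\frac{|q\cdot n|}{2\pi},\qquad\text{for which}\quad \nu(v)=\int|v-v_*|\dd\mu(v_*),\quad \nu_0=\sqrt{\frac{8\theta}\pi}.
\end{equation}

Given a probability density $f$, write $h=f/M$. Along \eqref{eq:LB} the relative entropy $\HH(f|M)=\int f\log h\dd v$ decreases at the rate
\begin{equation}\label{eq:D}
\D(f)=\frac12\iiint B\,\Psi\big(h(v),h(v')\big)\dd n\dd\mu(v)\dd\mu(v_*),\qquad \Psi(x,y)=(x-y)\log\frac xy .
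\end{equation}
We denote by $\lambda(B)$ the largest $\lambda\geq0$ such that
\begin{equation}\label{eq:MLSI}
\D(f)\geq\lambda\,\HH(f|M)\qquad\text{for all probability densities }f.
\end{equation}
The main theorem of \cite{BCL} states that $\lambda(B)\geq\gamma_b$ if $\gamma=0$ and $b$ is normalized, and that $\lambda(B)>0$ if $\gamma>0$ and $b$ is a multiple of $\xi^{d-2}$. For the kernel \eqref{eq:HS} the bound obtained there is $\lambda(B)\geq\sqrt\theta/4$, and we know of no later improvement. Our main result gives the exact value, which is about $6.38$ times larger.

\begin{theo}\label{thm:HS}
For the hard-spheres kernel \eqref{eq:HS}, every probability density $f$ satisfies
\[
\D(f)\geq\sqrt{\frac{8\theta}{\pi}}\;\HH(f|M),
\]
and the constant cannot be increased. That is, $\lambda(B)=\nu_0$.
\end{theo}

The obstruction to a larger constant is that a particle with velocity $u_0$ avoids all collisions up to time $t$ with probability $e^{-\nu_0t}$. The theorem says that there is no other obstruction. This depends on the kernel: for normalized Maxwellian kernels ($\gamma=0$) one has $\nu_0=1$, whereas $\lambda(B)=\gamma_b<1$ (Remark \ref{rem:max}).

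For general kernels the natural quantity is a weighted entropy. Put $\Phi(x)=x\log x-x+1$ and, for a positive weight $W\in L^1(\mu)$,
\[
\HH_W(f|M)=\inf_{a>0}\int W\,a\,\Phi(h/a)\dd\mu .
\]
If $Wf$ is integrable, the infimum is attained at $a=\int Wf/\int WM$. This functional is nondecreasing in $W$, and $\HH_1=\HH$. We write $\jap v=(1+|v|^2)^{1/2}$.

\begin{theo}\label{thm:general}
Let $B$ be any kernel of the form \eqref{eq:B}. There exists $c>0$ such that every probability density $f$ satisfies
\begin{equation}\label{eq:weighted}
\D(f)\geq c\,\HH_{\jap v^\gamma}(f|M).
\end{equation}
If $\gamma_b<\infty$, no such inequality holds with a weight $\jap v^s$, $s>\gamma$. In particular, in this case $\lambda(B)>0$ if and only if $\gamma\geq0$.
\end{theo}

We call $b$ \emph{symmetric} if $\xi^{2-d}b(\xi)$ is invariant under $\xi\mapsto\sqrt{1-\xi^2}$. This means that the cross-section is an even function of the cosine of the deviation angle. It is the case for $b=c_d\xi^{d-2}$.

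\begin{theo}\label{thm:half}
Let $0\le\gamma\le2$ and let $b$ be normalized and symmetric. Every probability density $f$ satisfies
\[
\D(f)\geq\tfrac12\,\HH_\nu(f|M),
\]
and the constant $\frac12$ is optimal. Moreover $\nu_0/2\le\lambda(B)\le\nu_0$.
\end{theo}

We do not compute $\lambda(B)$ outside the Maxwellian case and \eqref{eq:HS}. Nor do we know whether $\D\geq\gamma_b\HH_\nu$ holds for non-symmetric normalized $b$ when $0<\gamma\le2$.

\subsection{Link to spectral gaps and soft potentials}

Inequalities of the form \eqref{eq:MLSI} are known as modified logarithmic Sobolev inequalities \cite{BT}. They imply a spectral gap of size at least $\lambda/2$ in $L^2(M^{-1})$. Explicit gaps for $\mathcal L$ were obtained by Lods, Mouhot and Toscani \cite{LMT}, following the work of Baranger and Mouhot \cite{BM} on the linearized operator. On the way to Theorem \ref{thm:HS} we show that the gap for hard spheres is at least $\frac23\nu_0$.

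Soft potentials ($\gamma<0$) were studied by Ca\~nizo, Einav and Lods \cite{CEL}. Under cut-off they proved inequalities $\D(f)\geq C(f)\HH(f|M)^{1+\delta}$, where $C(f)$ is controlled through moments, $L^p$ norms and pointwise lower bounds on $f$. They also considered non-cut-off cross-sections comparable to $\vartheta^{-(d-1)-\alpha}$, where $\vartheta$ is the deviation angle and $0<\alpha<2$. For these they proved that there is a spectral gap when $\gamma+\alpha>0$, and conjectured that \eqref{eq:MLSI} holds with some $\lambda>0$ in the same range \cite[Conjecture 1]{CEL}. Such kernels have $\gamma_b<\infty$. Theorem \ref{thm:general} therefore shows that the conjecture is false for every $\gamma<0$, and \eqref{eq:weighted} is what remains true.

\subsection{Method of proof}

The argument of \cite{BCL} compares $B$ with a Maxwellian kernel, for which an entropy contraction due to Villani \cite{V98} and to Matthes and Toscani \cite{MT} is available. Such a comparison discards the growth of $\nu$, and we work with $B$ directly.

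Theorem \ref{thm:HS} is proved by contradiction, in two steps. First, two Poincar\'e inequalities for $\sqrt h$ show that $\D\geq\nu_0\HH$ whenever
\begin{equation}\label{eq:barrier}
h(v)\le3+\tfrac37|v|^2\qquad(\theta=1,\ u_0=0).
\end{equation}
Second, if the inequality failed we could minimize $\D-\nu_0\HH$ among functions with fixed upper and lower bounds. The minimizer would satisfy a nonlocal Euler--Lagrange inequality, and a maximum principle shows that this forces \eqref{eq:barrier}. Studying a logarithmic Sobolev constant through the equation of an extremal function is an idea of Rothaus \cite{Ro}. For jump processes on finite spaces it appears in \cite{BT} and, combined with Lipschitz estimates, in the work of Caputo, M\"unch and Salez \cite{CMS}.

Theorem \ref{thm:half} comes from the conditional negative definiteness of $|v-v_*|^\gamma$, a classical fact due to Schoenberg \cite{Sch}. Theorem \ref{thm:general} combines a local estimate with a drift estimate at large velocities, in the spirit of the Lyapunov method of \cite{CGWW}.

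\subsection{Structure of the paper}

Section \ref{sec:prelim} collects preliminaries and proves all the optimality statements. Theorems \ref{thm:general} and \ref{thm:half} are proved in Section \ref{sec:general}, and Theorem \ref{thm:HS} in Section \ref{sec:HS}. Section \ref{sec:appl} gives applications. Two inequalities in one real variable are verified in Appendix \ref{app}.

\section{Preliminaries and upper bounds on the constants}\label{sec:prelim}

A translation and a dilation multiply $\D$ and $\nu$ by $\theta^{\gamma/2}$ and change $\jap v$ by a bounded factor. So we take $u_0=0$ and $\theta=1$ until Section \ref{sec:appl}. We write $\D[h]$, $\HH_W[h]$ and $\HH[h]=\HH_1[h]$ for our functionals viewed as functions of $h$. They are homogeneous of degree one.

Call $h$ \emph{admissible} if it lies between two positive constants. It suffices to prove an inequality $\D[h]\geq c\,\HH_W[h]$ for admissible $h$. Indeed, $h_N=\min\{\max\{h,1/N\},N\}$ satisfies $\D[h_N]\le\D[h]$. The optimal values of $a$ for $h_N$ converge to $\int Wf/\int WM\in(0,\infty]$, so that $\liminf\HH_W[h_N]\geq\HH_W[h]$ by Fatou's lemma.

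Let $\E(g)$ be the Dirichlet form, defined by \eqref{eq:D} with $(g(v)-g(v'))^2$ in place of $\Psi(h(v),h(v'))$. Since $\Psi(x,y)\geq4(\sqrt x-\sqrt y)^2$,
\begin{equation}\label{eq:DE}
\D[h]\geq4\,\E(\sqrt h).
\end{equation}

Let $\varphi_k$ be the standard Gaussian density in dimension $k$, and $\varphi=\varphi_1$. Splitting $v_*$ along $n$ and $n^\perp$ and using polar coordinates around $v$ gives Carleman's representation \cite{Car}: $\iint B\,F(v')\dd n\dd\mu(v_*)=\int k(v,z)F(z)\dd z$, with
\begin{equation}\label{eq:Carleman}
k(v,z)=\frac{2\varphi(z\cdot n)}{|z-v|^{d-1}}\int_{n^\perp}B\Big(Q,\frac{|z-v|}{Q}\Big)\varphi_{d-1}(P+w)\dd w .
\end{equation}
Here $n=(z-v)/|z-v|$, $P=v-(v\cdot n)n$ and $Q^2=|z-v|^2+|w|^2$.

We shall also use that, for $0\le\gamma\le2$ and bounded $F$,
\begin{equation}\label{eq:Sch}
\iint|v-v_*|^\gamma F(v)F(v_*)\dd\mu\dd\mu\le0\qquad\text{if }\int F\dd\mu=0 .
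\end{equation}
For $0<\gamma<2$ this follows from $|q|^\gamma=c\int(1-\cos(q\cdot w))|w|^{-d-\gamma}\dd w$, and the endpoints follow by continuity.

\begin{propo}\label{prop:upper}
\textup{(i)} If $b$ is normalized and $\gamma\geq0$, then $\lambda(B)\le\nu_0$.

\textup{(ii)} Let $\gamma_b<\infty$, let $M_T$ be the centered Maxwellian with temperature $T$, and put $m_s=\int|v|^s\dd\mu$. Then
\begin{equation}\label{eq:hot}
\D(M_T)=\frac{\gamma_b\,m_{\gamma+2}}2\,\frac{(T-1)^2}{T}\,(T+1)^{\gamma/2}.
\end{equation}
If $W$ is locally bounded and $W(v)\sim|v|^s$ at infinity, with $s>-d$, then
\[
\HH_W(M_T|M)\sim\tfrac12m_{s+2}\,T^{1+s/2}\qquad\text{as }T\to\infty .
\]
\end{propo}

\begin{proof}
(i) Let $O$ be a ball centered at $0$, let $\epsilon=\mu(O)$, and take $h=1+\epsilon^{-1}\mathbf 1_O$. Then
\[
\D[h]\le\log(1+1/\epsilon)\sup_O\nu,\qquad \HH[h]=(1+\epsilon)\log(1+1/\epsilon)-2\log2 .
\]
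It remains to let $O$ shrink to a point.

(ii) By monotone convergence we may assume that $b$ is bounded. For $h=M_T/M$ we have $\log h=\frac{T-1}{2T}|v|^2-\frac d2\log T$. Moreover
\[
|v|^2-|v'|^2=(q\cdot n)\,\big((v+v_*)\cdot n\big),\qquad \int b(\xi)(q\cdot n)n\dd n=\gamma_b\,q .
\]
Hence $\D(M_T)=\gamma_b\frac{T-1}{2T}\,\EE[|q|^\gamma q\cdot(v+v_*)]$, where $v$ and $v_*$ are independent with densities $M_T$ and $M$. The vector $q$ is Gaussian with covariance $(T+1)I$, and $\EE[v+v_*\mid q]=\frac{T-1}{T+1}q$. This gives \eqref{eq:hot}. Finally $\int WM_T\sim m_sT^{s/2}$, so that
\[
\HH_W(M_T|M)=\frac{T-1}{2T}\int W|v|^2M_T\dd v+O(T^{s/2}\log T),
\]
and a change of scale in the integral concludes the proof.
\end{proof}

Part (i) gives the upper bounds on $\lambda(B)$ in Theorems \ref{thm:HS} and \ref{thm:half}. Part (ii) gives the negative statements of Theorem \ref{thm:general}. With $W=\nu$ it also gives the optimality of $\frac12$ in Theorem \ref{thm:half}, because $\gamma_b=\frac12$ for normalized symmetric $b$.

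\begin{remark}\label{rem:max}
For $\gamma=0$, part (ii) shows that $\lambda(B)\le\gamma_b$. Thus the constant found in \cite{BCL} for Maxwellian kernels is optimal.
\end{remark}

\section{Inequalities for general collision kernels}\label{sec:general}

\subsection{Symmetric kernels}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Put $\bar\nu=\int\nu\dd\mu$, and let $\EE$ denote expectation for the probability measure $\bar\nu^{-1}B\dd n\dd\mu(v)\dd\mu(v_*)$. This measure is invariant under $(v,v_*)\mapsto(v',v_*')$. Let $h$ be admissible with $\EE\,h(v)=1$, and abbreviate $h,h_*,h',h_*'$ for its values at the four velocities. Then
\[
\HH_\nu[h]=\bar\nu\,\EE[h\log h],\qquad \D[h]=\bar\nu\,\EE[h\log h-h\log h'].
\]
Applying \eqref{eq:Sch} to $h-c$, with $c=\int h\dd\mu$, we find $\EE[hh_*]\le2c-c^2\le1$. Since $b$ is symmetric, $v'$ and $v_*'$ have the same law given $(v,v_*)$. By Jensen's inequality,
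\[
2\,\EE[h\log h']-\EE[h\log h]=\EE\Big[h\log\frac{h'h_*'}{h}\Big]\le\log\EE[h'h_*']=\log\EE[hh_*]\le0 .
\]
Therefore $\D\geq\frac12\HH_\nu\geq\frac12\nu_0\HH$.
\end{proof}

\subsection{Arbitrary kernels}

We now turn to \eqref{eq:weighted}. Let $\mu_\gamma$ be the probability measure proportional to $\jap v^\gamma\mu$. Fix $\epsilon\in(0,\frac12)$ such that $\Xi=\{\xi\in[\epsilon,1-\epsilon]:b(\xi)\geq\epsilon\}$ has positive measure, and set
\[
\Omega_v=\{(v_*,n):|v_*|\le2,\ |q|\geq1,\ \xi\in\Xi\}.
\]
The measure of $\Omega_v$ for $\dd\mu(v_*)\dd n$ is bounded below uniformly in $v$. Let $\T(v,\cdot)$ be the law of $v'$ when $(v_*,n)$ is drawn from this measure conditioned on $\Omega_v$, and write $\T F(v)=\int F(z)\T(v,\mathrm dz)$. On $\Omega_v$ we have $B\geq c\jap v^\gamma$, so
\begin{equation}\label{eq:T}
\iint\Psi(h(v),h(z))\,\T(v,\mathrm dz)\dd\mu_\gamma(v)\le C\,\D[h].
\end{equation}
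In this subsection $c$ and $C$ depend only on $d$, $\gamma$ and $b$.

\begin{lemma}\label{lem:T}
Let $\eta=\epsilon^2/16$. There is a function $\delta(R)$, tending to $0$ as $R\to\infty$, such that for all $F\geq0$ and all large $R$,
\begin{align}
\T F(v)&\le Ce^{|v|^2}\int F\dd\mu_\gamma,\label{eq:T1}\\
\int_{|v|\geq R}e^{\eta|v|^2}\,\T F\dd\mu_\gamma&\le\delta(R)\int F\dd\mu_\gamma.\label{eq:T2}
\end{align}
Moreover, $\Var_{\mu_\gamma}(\sqrt h)\le C\,\D[h]$ for all admissible $h$.
\end{lemma}

\begin{proof}
On $\Omega_v$ we have $|v'-v|\geq\epsilon$ and $|v'|^2\le|v|^2+4$. By \eqref{eq:Carleman}, applied to the kernel $\mathbf 1_{\{|q|\xi\geq\epsilon\}}$, the measure $\T(v,\cdot)$ has a Lebesgue density bounded by $C$. It is supported in $\{|z|^2\le|v|^2+4\}$, and \eqref{eq:T1} follows.

For large $|v|$ we also have $|v_*'|\geq\epsilon(|v|-2)-2\geq\epsilon|v|/2$ on $\Omega_v$. Consequently
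\[
\jap v^\gamma e^{\eta|v|^2}\le C\jap{v'}^\gamma\jap{v_*'}^{2|\gamma|}e^{|v_*'|^2/4}.
\]
The change of variables $(v,v_*)\mapsto(v',v_*')$ preserves $\mu\otimes\mu$, and gives \eqref{eq:T2} with
\[
\delta(R)=C\int_{|w|\geq\epsilon R/2}\jap w^{2|\gamma|}e^{|w|^2/4}\dd\mu(w).
\]

For the last assertion fix $R$ with $\delta(R)\le\frac14$, and let $O$ be a unit ball at distance $1$ from $\{|v|\le R\}$. For $|v|\le R$ and $z\in O$, the set of $w$ in \eqref{eq:Carleman} for which $|z-v|/Q\in\Xi$ is uniformly bounded, and its measure is bounded below. Hence $k(v,z)\geq c$ for such $v$ and $z$. Let $g=\sqrt h$ and let $a$ be the Lebesgue average of $g$ over $O$. Then
\[
\int_{|v|\le R}(g-a)^2\dd\mu_\gamma\le C\E(g)\le C\D[h].
\]
For $|v|>R$ we average the inequality $(g(v)-a)^2\le2(g(v)-g(z))^2+2(g(z)-a)^2$ against $\T(v,\mathrm dz)$. By \eqref{eq:T} and \eqref{eq:T2},
\[
\int_{|v|>R}(g-a)^2\dd\mu_\gamma\le C\D[h]+\frac12\int(g-a)^2\dd\mu_\gamma .
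\]
Adding the two estimates finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $h$ be admissible with $\int h\dd\mu_\gamma=1$. We must show that $\int\Phi(h)\dd\mu_\gamma\le C\D[h]$. Put $s=\eta/2$, and let $L\geq\max\{e^4,2^{1/s}\}$ be a constant to be chosen. We split $\R^d$ into three sets.

On $\{h\le L\}$ we have $\Phi(h)\le C_L(\sqrt h-1)^2$. With $m=\int\sqrt h\dd\mu_\gamma\le1$, Lemma \ref{lem:T} gives
\[
\int(\sqrt h-1)^2\dd\mu_\gamma=2(1-m)\le2(1-m^2)\le C\D[h].
\]

The second set consists of the $v$ with $h(v)>L$ and $\T(v,\{h\le h(v)^{1-s}\})\geq\frac12$. There
\[
\int\Psi(h(v),h(z))\,\T(v,\mathrm dz)\geq\frac s4\,h(v)\log h(v)\geq\frac s4\,\Phi(h(v)),
\]
so its contribution is at most $C\D[h]$ by \eqref{eq:T}.

For the remaining $v$ we have $h(v)>L$ and $\T(v,\{h>h(v)^{1-s}\})>\frac12$. By \eqref{eq:T1}, $\frac12h(v)^{1-s}\le\T h(v)\le Ce^{|v|^2}$, and so $h(v)\le Ce^{2|v|^2}$. Since $\Phi(y)\geq\frac12y\log y$ for $y\geq e^2$, we also have $\T[\Phi(h)](v)\geq\frac18h(v)^{1-s}\log h(v)$. Thus
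\[
\Phi(h(v))\le8\,h(v)^s\,\T[\Phi(h)](v)\le C_0\,e^{\eta|v|^2}\,\T[\Phi(h)](v),
\]
with $C_0$ independent of $L$. Choose $R$ with $C_0\delta(R)\le\frac12$, and then $L$ so large that $L<Ce^{2|v|^2}$ implies $|v|\geq R$. By \eqref{eq:T2} the third set contributes at most $\frac12\int\Phi(h)\dd\mu_\gamma$. This term is finite and can be absorbed.
\end{proof}

\section{The optimal inequality for hard-spheres interactions}\label{sec:HS}

Throughout this section $B$ is the kernel \eqref{eq:HS} and $\nu_0=\sqrt{8/\pi}$. The two steps described in the Introduction are Propositions \ref{prop:bounded} and \ref{prop:barrier}. They are combined at the end of the section.

\subsection{The kernel and the collision frequency}

We use two descriptions of a collision. In the first, $v'$ is uniformly distributed on the sphere $S$ with diameter $[v,v_*]$, and the collision occurs at rate $|q|$.

For the second, fix $x\in\R^3$ and put $r=|x|$. Let $n$ be uniform on $\Sph^2$, let $y$ be an independent standard real Gaussian, and set
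\[
u=x\cdot n,\qquad z=x+(y-u)n,\qquad \ell=|u-y|=|z-x|,\qquad p^2=r^2-u^2 .
\]
Then $u$ is uniform on $[-r,r]$, $p$ is the distance from the origin to the line through $x$ and $z$, and $|z|^2=p^2+y^2$. By \eqref{eq:Carleman} the jump rate has the symmetric density
\begin{equation}\label{eq:kappa}
\kappa(x,z)=\frac{k(x,z)}{M(z)}=\frac{2e^{p^2/2}}{|x-z|}
\end{equation}
with respect to $\mu$, and
\begin{equation}\label{eq:line}
KF(x):=\int\kappa(x,z)F(z)\dd\mu(z)=2\,\EE[\ell F(z)],\qquad \int F\dd\mu=\EE[e^{-p^2/2}\ell^2F(z)].
\end{equation}
We write $\nu=\nu(x)=K1(x)$ and
\[
\chi=\int\frac{\dd\mu(z)}{|x-z|}=\frac2r\int_0^r\varphi(s)\dd s,\qquad \zeta=\frac{2\chi}\nu,\qquad \nu_1(u)=\int|u-y|\varphi(y)\dd y .
\]

\begin{lemma}\label{lem:nu}
One has
\begin{equation}\label{eq:nubounds}
\frac2{2+r^2}\le\zeta\le1,\qquad \max\Big\{\nu_0^2\Big(1+\frac{r^2}3\Big),\,r^2+2\Big\}\le\nu^2\le r^2+3,
\end{equation}
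and, all integrals being in $\dd\mu(z)$,
\begin{equation}\label{eq:moments}
\int|x-z|\,|z|^2=\nu(3+\zeta),\qquad\int\kappa|z|^2=\frac\nu2(r^2+3+\zeta),\qquad\int\kappa p^2=\frac\nu2(r^2+1-\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Explicitly, $\nu=(1+r^2)\chi+2\varphi(r)$, whence $r\nu'=\nu-2\chi$. Since $2\varphi(r)\le\chi$, we get $\zeta\geq2/(2+r^2)$. As $\Delta\nu=2\chi$ and $\chi$ is decreasing,
\[
\nu'(r)=\frac1{r^2}\int_0^r2s^2\chi(s)\dd s\geq\frac23\,r\chi(r).
\]
It follows that $\zeta\le1$ and that $\nu\le(r^2+3)\nu'/r$. The latter says that $\nu^2/(r^2+3)$ is nondecreasing, which gives the first lower bound on $\nu^2$. The other two bounds hold because $\Var_\mu|x-\cdot|=r^2+3-\nu^2$ lies in $[0,1]$, by the Gaussian Poincar\'e inequality.

The first identity in \eqref{eq:moments} follows from $\int(|z|^2-3)F\dd\mu=\int\Delta F\dd\mu$. The second follows from the first, since the mean of $|v'|^2$ on $S$ is $\frac12(|v|^2+|v_*|^2)$. The same integration by parts in one dimension gives
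\begin{equation}\label{eq:stein}
\int|u-y|\,y^2\varphi(y)\dd y=\nu_1(u)+2\varphi(u).
\end{equation}
Hence $2\,\EE[\ell y^2]=\nu(1+\zeta)$, and subtracting this from the second identity gives the third.
\end{proof}

\subsection{Functions of quadratic growth}

\begin{lemma}\label{lem:poincare}
For bounded $g$ with mean $m=\int g\dd\mu$,
\[
\E(g)\geq\frac12\int\nu\,(g-m)^2\dd\mu\qquad\text{and}\qquad\E(g)\geq\frac23\,\nu_0\int(g-m)^2\dd\mu .
\]
\end{lemma}

\begin{proof}
Let $v$ and $v_*$ be independent with law $\mu$. Given the sphere $S$ with diameter $[v,v_*]$, the point $v$ is uniform on $S$. Therefore $\E(g)=\EE[\,|q|\Var_Sg\,]$.

The variance of $g$ on $S$ is at least that of its odd part under the antipodal map. So
\[
\E(g)\geq\frac14\,\EE\big[|q|(g(v)-g(v_*))^2\big].
\]
Expanding the square around $m$ and using \eqref{eq:Sch}, we obtain the first inequality.

For the second, we compare $B$ with the auxiliary kernel
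\[
\widetilde B=\frac{|q|}{\pi^2}\,\frac{\xi^2}{\sqrt{1-\xi^2}},
\]
whose Dirichlet form we call $\widetilde\E$. In \eqref{eq:Carleman} this kernel equals $|z-v|^2/(\pi^2|w|)$, so
\[
\frac{\widetilde k(v,z)}{M(z)}=\frac4\pi\int_{\R^2}\cosh(P\cdot w)\,\frac{\varphi_2(w)}{|w|}\dd w\geq\frac4\pi\sqrt{\frac\pi2}=\nu_0 .
\]
Thus $\widetilde\E(g)\geq\nu_0\Var_\mu g$.

On the other hand, $\int\widetilde B\dd n=|q|$, and under $\widetilde B$ the angle $\vartheta=2\arcsin\xi$ between $v$ and $v'$ on $S$ has density $(1-\cos\vartheta)/\pi$ on $[0,\pi]$. Given $S$, the pair $(v,v')$ can therefore be produced by choosing a great circle $\Gamma$ uniformly, and then two angles $\alpha,\alpha'$ on $\Gamma$ with density $(1-\cos(\alpha-\alpha'))/(4\pi^2)$. If $\hat g(1)$ is the first Fourier coefficient of $g$ on $\Gamma$, then
\[
\frac12\iint(g(\alpha)-g(\alpha'))^2\,\frac{1-\cos(\alpha-\alpha')}{4\pi^2}\dd\alpha\dd\alpha'=\Var_\Gamma g+|\hat g(1)|^2\le\frac32\Var_\Gamma g .
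\]
The average of $\Var_\Gamma g$ over $\Gamma$ is at most $\Var_Sg$. Hence $\widetilde\E(g)\le\frac32\E(g)$.
\end{proof}

The next lemma bounds the entropy by a weighted variance. It involves the function
\[
\Theta(g)=2\log g+\frac13+\frac2g-\frac1{3g^2},
\]
which is increasing and concave on $(0,\infty)$, since $\Theta'(g)=2(3g^2-3g+1)/(3g^3)$ and $\Theta''(g)=-2(g-1)^2/g^4$.

\begin{lemma}\label{lem:entvar}
Let $g>0$ be bounded, with $\int g^2\dd\mu=1$ and mean $m$. Let $V\geq2$ be a function such that $V\geq\Theta(g)$ wherever $g>1$. Then $\HH[g^2]\le\int V(g-m)^2\dd\mu$.
\end{lemma}

\begin{proof}
The fourth derivative of $g\mapsto\Phi(g^2)$ is negative. By Taylor's formula at $g=1$,
\[
\omega(g):=\tfrac23(g+2)(g-1)^2-\Phi(g^2)\geq0 .
\]
Using $\int g^2\dd\mu=1$ one computes
\[
\int(g+2)\big[(g-m)^2-(g-1)^2\big]\dd\mu=m(1-m)^2\geq0 .
\]
Therefore
\[
\HH[g^2]=\int\Phi(g^2)\dd\mu\le\int\Big[\tfrac23(g+2)(g-m)^2-\omega(g)\Big]\dd\mu .
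\]
Where $g\le1$, the integrand is at most $2(g-m)^2$. Where $g>1$ we have $(g-m)^2\le g^2$, so the integrand is at most $\big(\frac23(g+2)-\omega(g)/g^2\big)(g-m)^2=\Theta(g)(g-m)^2$.
\end{proof}

\begin{propo}\label{prop:bounded}
If $h$ is admissible, $\int h\dd\mu=1$ and \eqref{eq:barrier} holds, then $\D[h]\geq\nu_0\HH[h]$.
\end{propo}

\begin{proof}
Let $g=\sqrt h$ and $\rho=\nu/\nu_0\geq1$. We combine the two inequalities of Lemma \ref{lem:poincare} with weights $0.27$ and $0.73$. By \eqref{eq:DE},
\[
\D[h]\geq\nu_0\int V(g-m)^2\dd\mu,\qquad V=\frac{146}{75}+\frac{27}{50}\rho .
\]
By \eqref{eq:nubounds} we have $|v|^2\le3(\rho^2-1)$, so \eqref{eq:barrier} implies $g\le a(\rho):=\sqrt{(12+9\rho^2)/7}$. In view of Lemma \ref{lem:entvar} it suffices to check that $\Theta(a(\rho))\le V$ for $\rho\geq1$.

The tangents to $\Theta$ at $2$ and at $3$ give
\[
\Theta(a)\le1.470+\tfrac7{12}a,\qquad\Theta(a)\le1.753+\tfrac{38}{81}a .
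\]
For $1\le\rho\le2$ we use the first bound. Since $a(\rho)$ is convex and $V$ is affine, only the endpoints need checking. At $\rho=1$ the bound is below $2.481$ and $V>2.486$. At $\rho=2$ it is below $2.998$ and $V>3.026$. For $\rho\geq2$ we use the second bound. It is below $2.982$ at $\rho=2$, and its slope in $\rho$ is at most $\frac{38}{81}\cdot\frac3{\sqrt7}<0.532<\frac{27}{50}$.
\end{proof}

\subsection{A maximum principle}

\begin{propo}\label{prop:barrier}
Let $h$ be admissible with $\int h\dd\mu=1$, and suppose that $h(z)\le U(z):=t(7+|z|^2)$ for all $z$, where $t\geq\frac37$. Then for every $x\in\R^3$, with $A=U(x)$,
\begin{equation}\label{eq:I}
I:=\int\kappa(x,z)\Big(\log\frac A{h(z)}+1-\frac{h(z)}A\Big)\dd\mu(z)>\nu_0\log A .
\end{equation}
\end{propo}

\begin{proof}
\emph{Step 1: the linear term.} By the Cauchy--Schwarz inequality and \eqref{eq:moments},
\[
(10t-1)^2=\Big(\int(U-h)\dd\mu\Big)^2\le t\nu(10+\zeta)\int\frac{U-h}{|x-z|}\dd\mu .
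\]
We have $\kappa\geq2/|x-z|$, $\zeta\le1$ and $10-1/t\geq23/3$. Since $\frac2{11}(\frac{23}3)^2>\frac{32}3$, it follows that
\[
\frac1A\int\kappa\,(U-h)\dd\mu\geq\frac{32}{3\nu(7+r^2)} .
\]
Writing $1-h/A=(1-U/A)+(U-h)/A$, we obtain
\begin{equation}\label{eq:linear}
\int\kappa\Big(1-\frac hA\Big)\dd\mu\geq\frac1{7+r^2}\Big(\int\kappa\,(r^2-|z|^2)\dd\mu+\frac{32}{3\nu}\Big).
\end{equation}

\emph{Step 2: the case $r^2\le8$.} Jensen's inequality and $\int h\dd\mu=1$ give $\int\kappa\log h\dd\mu\le\int\kappa\log(\kappa/\nu)\dd\mu$. The variable $\ell$ has the law of $\xi|q|$, where $q=x-v_*$, $v_*$ has law $\mu$, and $\xi$ is independent and uniform on $[0,1]$. Hence
\[
2\,\EE[\ell\log\ell]=\EE[|q|\log|q|]-\frac\nu2\geq\nu\log\nu-\frac\nu2 .
\]
With \eqref{eq:kappa}, \eqref{eq:line} and \eqref{eq:moments} this yields
\[
\frac1\nu\int\kappa\log h\dd\mu\le\log\frac2{\nu^2}+\frac12+\frac{r^2+1-\zeta}4 .
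\]
Put $X=r^2$. Combining the last estimate with \eqref{eq:linear} and \eqref{eq:moments}, we get
\[
\frac{I-\nu_0\log A}\nu\geq\Big(1-\frac{\nu_0}\nu\Big)\log A+\log\frac{\nu^2}2-\frac{X+1}4-\frac5{X+7}+\frac{\zeta\,(X+5)}{4(X+7)}+\frac{32}{3\nu^2(X+7)} .
\]
As $A\geq3+3X/7$ and $\zeta\geq2/(2+X)$, the right-hand side is at least $\G(X,\nu^2)$, where
\begin{equation}\label{eq:G}
\G(X,N)=\Big(1-\frac{\nu_0}{\sqrt N}\Big)\log\Big(3+\frac{3X}7\Big)+\log\frac N2-\frac{X+1}4+\frac3{10(X+2)}-\frac{24}{5(X+7)}+\frac{32}{3N(X+7)} .
\end{equation}
This is positive by \eqref{eq:nubounds} and Lemma \ref{lem:A1}.

\emph{Step 3: the case $r^2\geq8$.} Here we use the constraint $\int h\dd\mu=1$ only along the lines with $p^2\le2r$. These are the directions $n$ with $|u|\geq u_*$, where $u_*^2=r^2-2r>2$. Let $\EE_y$ denote the expectation in $y$ alone, and put
\[
J(n)=2\,\EE_y\Big[\ell\log\frac A{h(z)}\Big],\qquad j(u)=\EE_y[\ell(u^2-y^2)],\qquad Y(a)=2\int_0^aj(u)\dd u .
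\]
By \eqref{eq:line}, $\int\kappa\log(A/h)\dd\mu=\EE J$ and $\int\kappa(r^2-|z|^2)\dd\mu=Y(r)/r$. By \eqref{eq:stein},
\[
j(u)=(u^2-1)\nu_1(u)-2\varphi(u).
\]
Since $\nu_1(u)\geq|u|$, we have $j(u)\geq0$ for $u^2\geq2$, and $j(u)\geq u^3-u-(\nu_1(u)-u)-2\varphi(u)$ for $u\geq0$. As $\int_0^\infty(\nu_1(u)-u)\dd u=\frac12$, it follows that
\begin{equation}\label{eq:Y}
Y(a)\geq\tfrac12a^4-a^2-3\qquad(a\geq0).
\end{equation}

We bound $J$ in two ways. First, $\log(A/h)\geq1-U/A=(u^2-y^2)/(7+r^2)$, so $J(n)\geq2j(u)/(7+r^2)$. Thus $J(n)\geq0$ for $|u|\geq u_*$, and
\begin{equation}\label{eq:J1}
\EE[J\,\mathbf 1_{|u|<u_*}]\geq\frac{Y(u_*)}{r(7+r^2)} .
\end{equation}
Second, $\log h\le\log(\kappa/2)+2h/\kappa-1$, and $\EE_y[\ell\log\ell]\geq\nu_1\log\nu_1\geq\nu_1\log|u|$ by Jensen's inequality. Therefore
\[
J(n)\geq2\nu_1(u)\Big(\log A+1-\frac{p^2}2+\log|u|\Big)-2\,\EE_y[e^{-p^2/2}\ell^2h(z)].
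\]
For $|u|\geq u_*$ we have $J\geq(|u|/\nu_1)J$, so the same bound holds with $|u|$ in place of the factor $\nu_1(u)$. We integrate it over $|u|\geq u_*$, substitute $s=p^2$, and use the second identity in \eqref{eq:line} for the last term:
\begin{equation}\label{eq:J2}
\begin{split}
\EE[J\,\mathbf 1_{|u|\geq u_*}]&\geq\frac1r\int_0^{2r}\Big(\log A+1-\frac s2+\frac12\log(r^2-s)\Big)\dd s-2\\
&=2\log A-r+\Lambda(r),\qquad\text{where }\Lambda(r)=\int_0^1\log(r^2-2rs)\dd s .
\end{split}
\end{equation}

By \eqref{eq:Y}, $Y(r)+Y(u_*)\geq r^4-2r^3+2r-6$. Adding \eqref{eq:linear}, \eqref{eq:J1} and \eqref{eq:J2}, and using $\nu^2\le r^2+3$ and $\nu_0<2$, we arrive at
\begin{equation}\label{eq:outer}
I-\nu_0\log A\geq\Lambda(r)+(2-\nu_0)\log\Big(3+\frac{3r^2}7\Big)+\frac{32}{3(r^2+7)\sqrt{r^2+3}}-2-\frac{7r^2-16r+6}{r^3+7r} .
\end{equation}
This is positive by Lemma \ref{lem:A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
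By Proposition \ref{prop:upper} we only need to show that $\F[h]:=\D[h]-\nu_0\HH[h]$ is nonnegative for admissible $h$. Suppose that $\F$ takes a negative value on $\mathcal A=\{h:1/N\le h\le N\}$ for some $N$. With $\bar h=\int h\dd\mu$,
\[
\F[h]=\int(\nu-\nu_0)\,h\log h\dd\mu-\int Kh\,\log h\dd\mu+\nu_0\,\bar h\log\bar h .
\]

We first check that $\F$ attains its infimum on $\mathcal A$. Let $h_i$ be a minimizing sequence which converges weak-$*$ in $L^\infty(\mu)$ to $h\in\mathcal A$. Then $\bar h_i\to\bar h$, and $Kh_i\to Kh$ pointwise. Since $Kh_i\le N\nu$, the latter convergence also holds in $L^1(\mu)$. The functional
\[
\tilde h\mapsto\int\big[(\nu-\nu_0)\tilde h\log\tilde h-(Kh)\log\tilde h\big]\dd\mu
\]
is convex on $\mathcal A$ and continuous for the $L^2(\mu)$ norm, hence weakly lower semicontinuous. So $h$ is a minimizer, and $\F[h]<0$.

Wherever $h>1/N$, and in particular wherever $h>\bar h$, we may decrease $h$ without leaving $\mathcal A$. The first variation of $\F$ is therefore nonpositive almost everywhere on that set. After dividing $h$ by $\bar h$, we have an admissible $h$ with $\int h\dd\mu=1$, $\F[h]<0$, and
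\begin{equation}\label{eq:EL}
\nu\log h-K(\log h)+\nu-\frac{Kh}h\le\nu_0\log h\qquad\text{a.e. on }\{h>1\}.
\end{equation}

Let $t$ be the essential supremum of $h(z)/(7+|z|^2)$. Modifying $h$ on a null set, we may assume that $h(z)\le t(7+|z|^2)$ everywhere. Suppose that $t>\frac37$. Choose points $x_i$ at which the inequality \eqref{eq:EL} holds and such that $h(x_i)/(7+|x_i|^2)\to t$. They form a bounded sequence because $h$ is bounded, so we may assume that $x_i\to x$. Then $h(x_i)\to A=t(7+|x|^2)$. Moreover $\kappa(x_i,\cdot)\to\kappa(x,\cdot)$ in $L^1(\mu)$, by Scheff\'e's lemma and the continuity of $\nu$. Passing to the limit in \eqref{eq:EL} gives $I\le\nu_0\log A$, which contradicts Proposition \ref{prop:barrier}.

Hence $t\le\frac37$, that is, \eqref{eq:barrier} holds. Proposition \ref{prop:bounded} now gives $\F[h]\geq0$, a contradiction.
\end{proof}

\section{Some applications}\label{sec:appl}

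\subsection{The exact rate of entropy decay for hard spheres}

\begin{coro}
Let $f(t)$ be the solution of \eqref{eq:LB} with the kernel \eqref{eq:HS} and initial probability density $f_0$. For every $t\geq0$,
\[
\sup_{0<\HH(f_0|M)<\infty}\ \frac{\HH(f(t)|M)}{\HH(f_0|M)}=\exp\Big(-t\sqrt{\frac{8\theta}\pi}\Big).
\]
\end{coro}

\begin{proof}
Finite relative entropy implies finite energy and entropy, and for such data $\frac{\mathrm d}{\mathrm dt}\HH(f(t)|M)=-\D(f(t))$; see \cite[Section 4.1]{BCL}. Theorem \ref{thm:HS} then gives the upper bound.

For the lower bound take $f_0=M\mathbf 1_O/\epsilon$, where $O$ is a ball centered at $u_0$ and $\epsilon=\mu(O)$. Then $\HH(f_0|M)=\log(1/\epsilon)$, and $f(t)\geq e^{-t\nu}f_0$ by Duhamel's formula. The inequality $\HH(f|M)\geq\int Ff\dd v-\log\int e^F\dd\mu$, with $F=\log(1/\epsilon)\mathbf 1_O$, gives
\[
\HH(f(t)|M)\geq e^{-t\sup_O\nu}\log(1/\epsilon)-\log2 .
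\]
Now let $O$ shrink to a point.
\end{proof}

In particular the rate $\nu_0$ cannot be improved even if a constant prefactor is allowed. The bound $\HH(f(t)|M)\le e^{-\nu_0t}\HH(f_0|M)$ also holds for the solutions of the nonlinear equation $\partial_tf=\alpha\mathcal Q(f,f)+\mathcal Lf$ considered in \cite[Section 4.2]{BCL}, when $\mathcal L$ has the kernel \eqref{eq:HS}. As observed there, the quadratic term can only add to the dissipation.

\subsection{Soft potentials}

Theorem \ref{thm:general} yields an inequality of the type studied in \cite{CEL}, with no lower bound on $f$ and no cut-off assumption.

\begin{coro}
Let $B$ be of the form \eqref{eq:B} with $\gamma<0$, and let $k,C_1>0$. There exists $c>0$ such that $\D(f)\geq c\,\HH(f|M)^{1+|\gamma|/k}$ for every probability density $f$ with
\[
\int\jap v^kf\,\big(1+\log_+(f/M)\big)\dd v\le C_1 .
\]
\end{coro}

\begin{proof}
Let $W=\jap v^\gamma$, $a=\int Wf/\int WM$ and $F=a\Phi(h/a)$. We have $C_1^{-|\gamma|/k}\le\int Wf\le1$ by Jensen's inequality. So $a$ lies between two positive constants, and $\int\jap v^kF\dd\mu$ is bounded by a constant. By H\"older's inequality,
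\[
\HH(f|M)\le\int F\dd\mu\le\HH_W(f|M)^{\frac k{k+|\gamma|}}\Big(\int\jap v^kF\dd\mu\Big)^{\frac{|\gamma|}{k+|\gamma|}},
\]
and \eqref{eq:weighted} concludes the proof.
\end{proof}

\appendix
\section{Two elementary inequalities}\label{app}

Recall that $\nu_0=\sqrt{8/\pi}=1.59576\ldots$ Put $N_1(X)=\nu_0^2(1+X/3)$ and $N_2(X)=X+2$.

\begin{lemma}\label{lem:A1}
The function \eqref{eq:G} satisfies $\G(X,N)>0$ for $0\le X\le8$ and $N\geq\max\{N_1(X),N_2(X)\}$.
\end{lemma}

\begin{proof}
The function $\G$ is increasing in $N\geq2$. It is thus enough to show that $\G_1(X)=\G(X,N_1(X))$ is positive on $[0,3]$ and that $\G_2(X)=\G(X,N_2(X))$ is positive on $[3,8]$.

In both cases the first term of \eqref{eq:G} is concave. Indeed, it is a product $FG$ with $F=1-c(X+a)^{-1/2}\geq0$, $a\in\{2,3\}$, and $G=\log(3+3X/7)\geq1$. Hence, for $X\le8$,
\[
(FG)''\le F''G+2F'G'=F'\Big(\frac2{X+7}-\frac{3G}{2(X+a)}\Big)\le0 .
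\]
The last term of \eqref{eq:G} equals $\pi(\frac1{X+3}-\frac1{X+7})$ in $\G_1$ and $\frac{32}{15}(\frac1{X+2}-\frac1{X+7})$ in $\G_2$. Therefore
\begin{align*}
\G_1''&\le-\frac1{(X+3)^2}+\frac3{5(X+2)^3}+\frac{2\pi}{(X+3)^3}\le\frac{2\pi}{(X+3)^3}&&\text{on }[0,3],\\
\G_2''&\le-\frac1{(X+2)^2}+\frac{73}{15(X+2)^3}<0&&\text{on }[3,8].
\end{align*}
Direct evaluation gives
\[
\G_1(0)>0.054,\quad\G_1(1)>0.087,\quad\G_1(3)>0.150,\quad\G_2(3)>0.126,\quad\G_2(8)>0.062 .
\]
By concavity, $\G_2>0$ on $[3,8]$. On an interval of length $l$ where $\G_1''\le C$, with $C\geq0$, the function $\G_1$ is at least the smaller of its endpoint values minus $Cl^2/8$. This correction is less than $0.030$ on $[0,1]$ and less than $0.050$ on $[1,3]$. So $\G_1>0$ on $[0,3]$.
\end{proof}

\begin{lemma}\label{lem:A2}
The right-hand side of \eqref{eq:outer} is positive for $r\geq\sqrt8$.
\end{lemma}

\begin{proof}
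Let $\psi(r)=(7r^2-16r+6)/(r^3+7r)$. The first two terms in \eqref{eq:outer} are increasing in $r$, and the third is positive and decreasing. Also
\[
\Lambda(r)=\frac{r^2\log r^2-(r^2-2r)\log(r^2-2r)}{2r}-1 .
\]

For $\sqrt8\le r\le3.2$, the first three terms add up to more than $1.588+0.752+0.170=2.510$; the first two are evaluated at $\sqrt8$ and the third at $3.2$. On this interval $\psi\le\frac12$. Indeed, this is equivalent to $r^3-14r^2+39r-12\geq0$, and the cubic is concave on $[2.8,3.2]$ and positive at both endpoints.

For $r\geq3.2$, the first two terms add up to more than $1.914+0.808=2.722$. Here $\psi\le\frac23$, since this is equivalent to $r(2r^2-21r+62)\geq18$, and $2r^2-21r+62\geq55/8$.

In both cases the sum exceeds $2+\psi(r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} C. Baranger and C. Mouhot, Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials, \emph{Rev. Mat. Iberoam.} 21 (2005), 819--841.

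\bibitem{BCL} M. Bisi, J. A. Ca\~nizo and B. Lods, Entropy dissipation estimates for the linear Boltzmann operator, \emph{J. Funct. Anal.} 269 (2015), 1028--1069; arXiv:1405.0366.

\bibitem{BT} S. G. Bobkov and P. Tetali, Modified logarithmic Sobolev inequalities in discrete settings, \emph{J. Theoret. Probab.} 19 (2006), 289--336.

\bibitem{CEL} J. A. Ca\~nizo, A. Einav and B. Lods, On the rate of convergence to equilibrium for the linear Boltzmann equation with soft potentials, \emph{J. Math. Anal. Appl.} 462 (2018), 801--839; arXiv:1705.01309.

\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez, Entropy and curvature: beyond the Peres--Tetali conjecture, arXiv:2401.17148.

\bibitem{Car} T. Carleman, \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksell, Uppsala, 1957.

\bibitem{CGWW} P. Cattiaux, A. Guillin, F.-Y. Wang and L. Wu, Lyapunov conditions for super Poincar\'e inequalities, \emph{J. Funct. Anal.} 256 (2009), 1821--1841.

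\bibitem{DMV} L. Desvillettes, C. Mouhot and C. Villani, Celebrating Cercignani's conjecture for the Boltzmann equation, \emph{Kinet. Relat. Models} 4 (2011), 277--294.

\bibitem{LMT} B. Lods, C. Mouhot and G. Toscani, Relaxation rate, diffusion approximation and Fick's law for inelastic scattering Boltzmann models, \emph{Kinet. Relat. Models} 1 (2008), 223--248.

\bibitem{MT} D. Matthes and G. Toscani, Variation on a theme by Bobyl\"ev and Villani, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 107--110.

\bibitem{Ro} O. S. Rothaus, Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 42 (1981), 102--109.

\bibitem{Sch} I. J. Schoenberg, Metric spaces and positive definite functions, \emph{Trans. Amer. Math. Soc.} 44 (1938), 522--536.

\bibitem{V98} C. Villani, Fisher information estimates for Boltzmann's collision operator, \emph{J. Math. Pures Appl.} 77 (1998), 821--837.

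\end{thebibliography}

\end{document}
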